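\documentclass{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Scalar curvature rigidity]{Scalar curvature rigidity of singular convex domains in a warped product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Llarull type theorem for convex domains with edges, tips and incomplete ends in a warped product $dt^2+\psi(t)^2h$ of dimension $n\ge3$ with log-concave $\psi$. At a degenerate end where $\int\psi^{-n}dt$ diverges, nothing is required of the competing metric. At a tip it only has to be bounded. Examples show that neither condition can be dropped. The fibre may have some negative sectional curvature, and for $n=3,4$ it only needs positive Ricci curvature. This extends a three-dimensional theorem of Chai and Wang to all dimensions and removes its hypotheses on tangent cones.
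\end{abstract}

\maketitle

\section{Introduction}

The round metric cannot be enlarged without lowering its scalar curvature somewhere.

\begin{theorem}[\cite{Ll}]
If a metric $g$ on $\mathbb S^n$ satisfies $g\ge g_{\mathbb S^n}$ and $R_g\ge n(n-1)$, then $g=g_{\mathbb S^n}$.
\end{theorem}

Goette--Semmelmann \cite{GS} extended this to manifolds with nonnegative curvature operator, and Lott \cite{Lo} allowed a convex boundary. Following Gromov \cite{Gr}, it has also been extended \cite{CZ,BBHW,WX1} to warped products
\begin{equation}\label{warp}
(I\times X,\ \bar g=dt^2+\psi(t)^2h),\qquad I=(t_-,t_+),\quad \psi>0,\quad \tfrac{d^2}{dt^2}\log\psi\le0 .
\end{equation}
Here $(X,h)$ is closed and connected of dimension $n-1\ge2$. With $ds=dt/\psi$ we have $\bar g=\psi^2\hat g$, where $\hat g=ds^2+h$.

Chai and Wang \cite[Theorem 1.2]{CW} proved rigidity of $\hat g$-convex domains when $X$ is a positively curved $2$-sphere and $\psi$ is strictly log-concave. They require the top and the bottom of the domain to be of one of four types: (1) a smooth point; (2) the vertex of a round cone, where $g$ has a Euclidean tangent cone; (3) a simple zero of $\psi$ with a cone of nonnegative Ricci curvature, where $g$ has a tangent cone; (4) a disk. They ask whether the restrictions on the cones in (2) and (3) can be removed, whether the strict inequalities can be weakened, and which asymptotics of $\psi$ are permitted. We answer these questions in every dimension.

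\begin{definition}\label{domain}
A connected, relatively closed set $M\subset I\times X$ with nonempty interior is a \emph{convex domain} if the following hold.
\begin{enumerate}
\item For some $r_0>0$ below the convexity radius of $X$, the minimising $\hat g$-geodesic between any two points of $M$ at distance less than $r_0$ lies in $M$.
\item There is a finite set $\cS\subset\partial M$ of \emph{tips} such that, in a neighbourhood of itself, $M\setminus\cS=\{u_1\le0,\dots,u_l\le0\}$ with smooth $u_i$. At each point of $M\setminus \cS$, any set of at most three vanishing $u_i$ has linearly independent differentials.
\item Each tip lies in the closure of only one face $M\cap\{u_i=0\}$.
\end{enumerate}
\end{definition}

A boundary point is \emph{regular} if exactly one $u_i$ vanishes there, and an \emph{edge point} if exactly two do. Polyhedral vertices are allowed and do not count as tips. Mean curvatures refer to the outward normal, and dihedral angles $\gamma$ are interior angles. We call $t_+$ an \emph{open end} of $M$ if $\sup_Mt=t_+$, and similarly for $t_-$. An open interval $J\subset t(M)$ is \emph{cylindrical} if $\psi$ is constant on $J$ and $\partial_t$ is tangent to $\partial M$ at all regular points over $J$.

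Let $\cW_h=(d+d^*)^2-\nabla^*\nabla$ be the Weitzenb\"ock curvature operator on the forms of $X$. We assume one of the following:
\begin{enumerate}
\item[(C1)] $\cW_h$ is positive on $k$-forms for $1\le k\le n-2$;
\item[(C2)] $h$ has nonnegative curvature operator and $\Ric_h>0$.
\end{enumerate}
For $n=3$ and $n=4$, (C1) says exactly that $\Ric_h>0$. For instance, it admits Berger spheres with some negative sectional curvature.

\begin{theorem}\label{main}
Let $\bar g$ be as in \eqref{warp} and assume \textup{(C1)} or \textup{(C2)}. Let $M$ be a convex domain with $\chi(M)\ne0$ such that, at each open end $t_\pm$,
\begin{equation}\label{end}
\lim_{t\to t_\pm}\psi=0,\qquad \Big|\int^{t_\pm}\psi^{-n}\,dt\Big|=\infty .
\end{equation}
Let $g$ be a smooth metric on $M\setminus\cS$ with $g\le C\bar g$ near $\cS$. Suppose that
\begin{equation}\label{comp}
g\ge\bar g,\qquad R_g\ge R_{\bar g},\qquad H_g\ge H_{\bar g},\qquad \gamma_g\le\gamma_{\bar g},
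\end{equation}
the last two at regular points and at edge points respectively. Then $g=N(t)^2dt^2+\psi^2h$ with $N=1$ outside the closure of the union of the cylindrical intervals. In particular, $g=\bar g$ if there is no cylindrical interval.
\end{theorem}

Stretching a cylindrical interval preserves \eqref{comp}, so the conclusion is optimal. Nothing at all is assumed about $g$ at an open end. If $t_\pm$ is finite, the first condition in \eqref{end} follows from the second. If $t_\pm$ is infinite, the second follows from the first.

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{CW}. Types (1) and (4) are compact ends without tips. Type (2) is a tip, and the tangent cone of $g$ gives $g\le C\bar g$. Type (3) is an open end; the convexity is uniform because the slices in \cite[Section 3]{CW} converge to a convex disk. We may now take tips of any convex shape, and $\psi\sim a|t-t_\pm|^\alpha$ for any $a>0$ and $\alpha\ge1/n$. This includes the cones with $a>1$ left open in \cite{CW}, as well as cusps.
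\end{remark}

One would like to assume nothing at all at the ends and the tips. That statement is false.

\begin{theorem}\label{sharp}
Let $X$ be the round sphere $\mathbb S^{n-1}$ and let $\psi$ be as in \eqref{warp}.
\begin{enumerate}
\item[(a)] Suppose $t_+<\infty$ and $\int^{t_+}\psi^{-n}dt<\infty$. For $t_1$ close to $t_+$, the product of $[t_1,t_+)$ and a hemisphere carries a metric satisfying \eqref{comp} with $R_g>R_{\bar g}$.
\item[(b)] There are a compact contractible convex domain $M$, smooth near its unique highest point $p$, and a smooth metric on $M\setminus\{p\}$ satisfying \eqref{comp} with $R_g>R_{\bar g}$.
\end{enumerate}
\end{theorem}

Thus \eqref{end} is exactly the condition on the germ of $\psi$ at a finite end under which all these domains are rigid.

The closest results in higher dimensions assume a nonnegative curvature operator. Chai--Wan \cite{CWan} treat compact convex domains with smooth boundary, and Wang--Xie treat more general conformal factors \cite{WX4} and radially convex polyhedra \cite{WX2}. Degenerate ends without side boundary are treated in \cite{BBHW} for $\psi=\sin t$, and in \cite{WX1} under a monotonicity condition which forces $\psi=O(|t-t_\pm|^{2/n})$. Toric examples in \cite{WX1} already show that some condition is needed.

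Those papers also treat spin maps of nonzero degree, and the spin assumption on such maps was recently removed for round spheres and strictly convex Euclidean domains \cite{WWXZ}. Like \cite{CW}, we only compare metrics on $M$ itself, which needs no spin structure. We do not cover $\chi(M)=0$, as for a whole band over an odd-dimensional fibre. Our method is a Dirac operator, so the request in \cite{CW} for a capillary proof in higher dimensions is not addressed.

We use the connection of Chai--Wan \cite{CWan}, which builds on \cite{CZ}. Edges are rounded by the method of Brendle \cite{Br}, Brendle--Wang \cite{BW} and Bi \cite{Bi}, and the contraction of the normal field with a logarithmic cutoff is taken from \cite{Bi}. Absorbing errors by a Poincar\'e inequality follows \cite{WX1}. Blowing up a singular point with a Green's function goes back to \cite{LM}; see also \cite{CLZ,WX3}. The two ingredients which to our knowledge are new are an averaging identity that replaces the Goette--Semmelmann estimate (Lemma \ref{average}), and a deformation of the boundary condition that lets the potential blow up at an open end despite the side boundary (Section \ref{sec:end}).

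The plan of the article is as follows.

In Section \ref{sec:dirac}, we set up the operator and reduce Theorem \ref{main} to the existence of a parallel section.

In Section \ref{sec:edge}, we solve the boundary value problem on compact truncations of $M$.

In Sections \ref{sec:end} and \ref{sec:tip}, we construct the potentials at the open ends and at the tips, and finish the proof.

In Section \ref{sec:ex}, we prove Theorem \ref{sharp}.

\section{Dirac operator with a potential}\label{sec:dirac}

\subsection{Notations}
A prime denotes $d/ds$. Inner products, norms and distances without a subscript refer to $\hat g$, and $\hat\nu$, $\nu$ are the outward unit normals for $\hat g$, $g$. Put $\phi=1/\psi$. Log-concavity becomes $\phi''\ge0$, and \eqref{end} becomes $\phi\to\infty$ and $|\int^{s_\pm}\phi^{n-1}ds|=\infty$. We have $|v|\le\phi|v|_g$ and
\begin{equation}\label{conf}
\begin{aligned}
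R_{\bar g}&=\phi^2R_h+2(n-1)\phi\phi''-n(n-1)\phi'^2,\\
H_{\bar g}&=\phi H_{\hat g}-(n-1)\phi'\ip{\partial_s}{\hat\nu}.
\end{aligned}
\end{equation}
We write $\|\cdot\|_1$ for the sum of the singular values of a linear map, using $g$ on its domain and $\hat g$ on its target.

Let $j:(TM,g)\to(TM,\hat g)$ be the positive self-adjoint isometry. On $E=\Lambda^*TM$, with the inner product of $\hat g$, put
\[
c(v)=jv\wedge{}-\iota_{jv},\qquad \hat c(v)=v\wedge{}+\iota_v .
\]
Then $c(v)$ is skew with square $-|v|_g^2$, $\hat c(v)$ is symmetric with square $|v|^2$, and the two actions anticommute. For a $g$-orthonormal frame $e_i$, write $\hat e_i=je_i$, $c_i=c(e_i)$ and $\hat c_i=\hat c(\hat e_i)$. Locally $E$ is the tensor product of the spinor bundles of $g$ and $\hat g$. Its connection is
\[
\nabla=d+\tfrac14\sum g(\nabla^ge_i,e_k)c_ic_k-\tfrac14\sum\ip{\hat\nabla\hat e_i}{\hat e_k}\hat c_i\hat c_k .
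\]
For $D=\sum c_i\nabla_{e_i}$, the Lichnerowicz formula reads
\[
D^2=\nabla^*\nabla+\tfrac14R_g+\mathcal K,\qquad
\mathcal K=-\tfrac18\sum\ip{\hat R(e_i,e_m)\hat e_k}{\hat e_l}c_ic_m\hat c_k\hat c_l .
\]
For a vector field $V$, the \emph{potential}, define
\[
\nabla^V_v=\nabla_v-\tfrac12c(v)\hat c(V),\qquad D_V=\sum c_i\nabla^V_{e_i}=D+\tfrac n2\hat c(V),
\]
\[
Q_V=\tfrac14R_g+\mathcal K+\tfrac{n(n-1)}4|V|^2+\tfrac{n-1}2\sum c_i\hat c(\hat\nabla_{e_i}V).
\]
By the singular value decomposition,
\begin{equation}\label{change}
Q_{V+U}\ge Q_V+\tfrac{n(n-1)}4\big(2\ip VU+|U|^2\big)-\tfrac{n-1}2\|\hat\nabla U\|_1 .
\end{equation}
For a $\hat g$-unit field $\xi$ along a boundary, put
\[
b(\xi)=H_g+(n-1)\ip V\xi-\|\hat\nabla\xi\|_1 .
\]

\subsection{Boundary value problem}
In this subsection $g$ is an arbitrary smooth metric.

\begin{lemma}\label{pointwise}
If $D_V\sigma=0$, then the one-form $\beta_\sigma(v)=\ip{\nabla^V_v\sigma}\sigma$ satisfies
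\[
\operatorname{div}_g\beta_\sigma=|\nabla^V\sigma|^2+\ip{Q_V\sigma}\sigma .
\]
\end{lemma}

\begin{proof}
Put $A=\sum c_i\hat c(\hat\nabla_{e_i}V)$. From $D\sigma=-\frac n2\hat c(V)\sigma$ we get
\[
D^2\sigma=-\tfrac n2A\sigma-\tfrac{n^2}4|V|^2\sigma,\qquad \sum c_i\hat c(V)\nabla_{e_i}\sigma=\tfrac n2|V|^2\sigma .
\]
Hence $|\nabla^V\sigma|^2=|\nabla\sigma|^2-\frac n4|V|^2|\sigma|^2$ and
\[
\operatorname{div}_g\beta_\sigma=|\nabla\sigma|^2-\ip{\nabla^*\nabla\sigma}\sigma-\tfrac12\ip{A\sigma}\sigma-\tfrac n2|V|^2|\sigma|^2 .
\]
Now insert the Lichnerowicz formula.
\end{proof}

\begin{lemma}\label{smooth}
Let $\Omega\subset M\setminus\cS$ be a compact smooth domain with $\chi(\Omega)\ne0$. Let $\xi$ be a smooth unit field along $\partial\Omega$ which is homotopic, through nowhere vanishing fields, to an outward field. Then there is a smooth $\sigma\not\equiv0$ with $c(\nu)\sigma=\hat c(\xi)\sigma$ on $\partial\Omega$ and
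\begin{equation}\label{energy}
\int_\Omega\big(|\nabla^V\sigma|^2+\ip{Q_V\sigma}\sigma\big)+\tfrac12\int_{\partial\Omega}b(\xi)|\sigma|^2\le0 .
\end{equation}
\end{lemma}

\begin{proof}
The boundary condition is $\omega\sigma=\sigma$ for the symmetric involution $\omega=-c(\nu)\hat c(\xi)$. This involution preserves parity, anticommutes with $c(\nu)$, and commutes with $c_a$ for $e_a$ tangent to $\partial\Omega$. So the condition is elliptic and self-adjoint for $D_V$; see \cite{BB}. Deform $V$ to $0$, $\xi$ to $j\nu$, and $\hat\nabla$ to $j\nabla^gj^{-1}$. The problem becomes $d+d^*$ with absolute boundary conditions. The even part of $D_V$ therefore has index $\chi(\Omega)\neq0$, and there is a solution $\sigma\not\equiv0$ of $D_V\sigma=0$.

On the boundary, $D_V\sigma=0$ gives
\[
-\beta_\sigma(\nu)=-\sum_a\ip{c(\nu)c_a\nabla_{e_a}\sigma}\sigma-\tfrac{n-1}2\ip{c(\nu)\hat c(V)\sigma}\sigma .
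\]
By the boundary condition, the last term contributes $\frac{n-1}2\ip V\xi|\sigma|^2$. Since $c(\nu)c_a$ anticommutes with $\omega$ and $(1-\omega)\nabla_{e_a}\sigma=(\nabla_{e_a}\omega)\sigma$, the first term equals
\[
-\tfrac12\sum_a\ip{c(\nu)c_a(\nabla_{e_a}\omega)\sigma}\sigma
=\tfrac12H_g|\sigma|^2+\tfrac12\sum_a\ip{c_a\hat c(\hat\nabla_{e_a}\xi)\sigma}\sigma .
\]
Thus $-\beta_\sigma(\nu)\ge\frac12b(\xi)|\sigma|^2$. Integrating Lemma \ref{pointwise} gives \eqref{energy}.
\end{proof}

\subsection{Analysis of the curvature term}
From now on $g$ is as in Theorem \ref{main}. The model potential is $V_0=\phi'\partial_s$. At regular points the shape operator $\hat\nabla\hat\nu$ is nonnegative, so $\|\hat\nabla\hat\nu\|_1\le\phi H_{\hat g}$. By \eqref{conf}, for $V=V_0$,
\begin{equation}\label{b0}
b(\hat\nu)\ge H_g-H_{\bar g}\ge0 .
\end{equation}

The Weitzenb\"ock operator of $\hat g$ is $\cW=1\otimes\cW_h$ on $E=\Lambda^*(\mathbb R\partial_s)\otimes\Lambda^*TX$. Let $L$ be its kernel. It is invariant under $\partial_s\wedge$ and $\iota_{\partial_s}$.

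\begin{lemma}\label{kernel}
We have $\cW\ge0$. If $v$ is tangent to $X$, then $v\wedge$ and $\iota_v$ map $L$ into $L^\perp$.
\end{lemma}

\begin{proof}
Under (C1), $\ker\cW_h=\Lambda^0\oplus\Lambda^{n-1}$ and the claim is clear. Under (C2), $\ip{\cW\sigma}\sigma=\sum\lambda_\alpha|\Xi_\alpha\sigma|^2$, where the $\lambda_\alpha$ are the positive eigenvalues of the curvature operator and the eigenvectors $\Xi_\alpha\in\mathfrak{so}(TX)$ act as derivations \cite[Chapter 9]{Pe}. For $\sigma_1,\sigma_2\in L$ and $v\in TX$,
\[
\ip{\Xi_\alpha v\wedge\sigma_1}{\sigma_2}=\ip{\Xi_\alpha(v\wedge\sigma_1)}{\sigma_2}=0 .
\]
The vectors $\Xi_\alpha v$ span $TX$ because $\Ric_h>0$. The claim for $\iota_v$ follows by taking adjoints.
\end{proof}

At a point, choose a frame diagonalising $g$ with respect to $\hat g$. Then $e_i=\phi\mu_i\hat e_i$ with $0<\mu_i\le1$.

\begin{lemma}\label{average}
Let $\Pi=\phi^2\cW+(n-1)\phi\phi''\,\partial_s\wedge\iota_{\partial_s}$. For $J\subset\{1,\dots,n\}$, let $c_J=\prod_{i\in J}c_i$. Then
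\[
Q_{V_0}=\tfrac14(R_g-R_{\bar g})+\sum_Ja_J\,c_J^{-1}\Pi c_J,\qquad
a_J=\prod_{i\in J}\frac{1-\mu_i}2\prod_{i\notin J}\frac{1+\mu_i}2 .
\]
In particular $Q_{V_0}\ge0$.
\end{lemma}

\begin{proof}
By \eqref{conf}, $Q_{V_0}-\frac14(R_g-R_{\bar g})$ equals
\begin{align*}
F(\mu)={}&\phi^2\Big(\tfrac14R_h-\tfrac18\sum_{i\ne m}\sum_{k,l}\mu_i\mu_m\ip{\hat R(\hat e_i,\hat e_m)\hat e_k}{\hat e_l}c_ic_m\hat c_k\hat c_l\Big)\\
&+\tfrac{n-1}2\phi\phi''\Big(1+\sum_i\mu_i\ip{\hat e_i}{\partial_s}c_i\hat c(\partial_s)\Big).
\end{align*}
Regard $F$ as a function of $\mu\in\mathbb R^n$. At $\mu=(1,\dots,1)$ the first bracket is $\cW$, by the Lichnerowicz formula for $g=\hat g$, and the second is $2\,\partial_s\wedge\iota_{\partial_s}$. So $F(1,\dots,1)=\Pi$. Conjugation by $c_i$ changes the sign of $\mu_i$ and nothing else. Hence the values of $F$ at the vertices of $[-1,1]^n$ are the operators $c_J^{-1}\Pi c_J$. Since $F$ is affine in each $\mu_i$ separately, it is the multilinear interpolation of these values.
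\end{proof}

\subsection{From a parallel section to rigidity}

\begin{proposition}\label{rigid}
Suppose that $\sigma\not\equiv0$ satisfies $\nabla^{V_0}\sigma=0$ on $M\setminus\cS$ and $c(\nu)\sigma=\hat c(\hat\nu)\sigma$ at regular points. Then the conclusion of Theorem \ref{main} holds.
\end{proposition}

We use a standard property of locally convex sets \cite[Section 1]{CG}. Two points of $M$ are joined by a shortest curve in the closure of $M$ in $\mathbb R\times X$. This curve is a $\hat g$-geodesic, and it stays in the interior if its endpoints do. Since $s$ is affine along it, it lies in $M$, and the slices of the interior of $M$ are connected.

\begin{proof}
The section $\sigma$ vanishes nowhere. By Lemmas \ref{pointwise} and \ref{average}, $R_g=R_{\bar g}$, and $\Pi c_J\sigma=0$ whenever $a_J>0$. In particular $\Pi\sigma=0$, and $\Pi c_i\sigma=0$ if $\mu_i<1$.

Suppose $\mu_i<1$. Then $\sigma,c_i\sigma\in L$, so $\hat e_i=\pm\partial_s$ by Lemma \ref{kernel}. Moreover $\phi''=0$ at this point, since otherwise $\iota_{\partial_s}$ would annihilate both $\sigma$ and $\partial_s\wedge\sigma$. Thus $g=N^2dt^2+\psi^2h$ for a smooth function $N\ge1$. On the open set $\{N>1\}$, the function $a=\phi'$ is locally constant and $V_0$ is parallel.

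On this set put $e_0=\partial_t/N$, and let $v$ be tangent to $X$. The curvature of $\nabla^{V_0}$ annihilates $\sigma$ and $\hat R(e_0,\cdot)=0$. Therefore
\begin{equation}\label{curv}
\Big(\tfrac14\sum g(R^g(e_0,v)e_k,e_l)c_kc_l-\tfrac{a^2}2c(e_0)c(v)\Big)\sigma=0 .
\end{equation}
Multiply by $c(v)$ and sum over an orthonormal basis of the slice. The first Bianchi identity gives $\Ric_g(e_0,e_0)=-(n-1)a^2$. The slices have principal curvatures $-a/N$. The Gauss equation and $R_g=R_{\bar g}=\phi^2R_h-n(n-1)a^2$ now give
\[
(n-1)(n-2)a^2(1-N^{-2})=0 .
\]
So $a=0$. Then \eqref{curv} reduces to $c(e_0)c(\nabla_v\nabla N)\sigma=0$, with derivatives taken in the slice. Hence the gradient of $N$ in the slice is parallel, and it vanishes because $\Ric_h>0$. As the slices are connected, $N=N(t)$.

Let $J$ be a component of $\{N>1\}$ in the interior of $t(M)$. We have shown that $\psi$ is constant on $J$. At a regular point over $J$, write $\hat\nu=z\partial_s+v$. Then $j\nu$ is the normalisation of $N^{-1}z\partial_s+v$. Project the boundary condition to $L$ using Lemma \ref{kernel}, and take norms. We obtain $|\ip{j\nu}{\partial_s}|=|z|$, so $z=0$ or $v=0$. By convexity, $v=0$ occurs only at an extremum of $t$ on $M$. Hence $z=0$ and $J$ is cylindrical.
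\end{proof}

\section{Compact truncations and their edges}\label{sec:edge}

\subsection{A transversal field}
An \emph{outer normal} at $x\in\partial M$ is a unit vector $\hat\nu$ having nonpositive inner product with the initial velocity of every geodesic from $x$ in $M$. We write $z^-=\max\{-z,0\}$. Statements about $t_+$ have symmetric versions at $t_-$.

\begin{lemma}\label{field}
There is a smooth vector field $Z$ near $M$ with $\ip Z{\hat\nu}>0$ for all outer normals and with the following property. If $t_+$ is an open end, then for $s$ close to $s_+$
\[
Z=a\,\partial_s+Y,\qquad \ip Z{\hat\nu}\ge c>0,
\]
where $a$ is a positive function and $Y$ is a smooth vector field on $X$. Moreover, $\phi'>0$ near $s_+$, and
\begin{equation}\label{decay}
\phi\,\ip{\hat\nu}{\partial_s}^-/\phi'\to0\quad\text{uniformly as }s\to s_+ .
\end{equation}
\end{lemma}

\begin{proof}
If a small ball $B_\delta(y)$ lies in $M$ and $x\in\partial M$ is within $r_0/2$ of $y$, convexity gives
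\begin{equation}\label{ball}
\ip{\tfrac12\hat\nabla d(y,\cdot)^2}{\hat\nu}\ge c\delta\quad\text{at }x .
\end{equation}
A partition of unity therefore produces $Z$ away from the open ends. Since $\phi$ is convex and tends to infinity, for each fixed $s_1$ we have
\begin{equation}\label{ratio}
0<\phi/\phi'\le2(s-s_1)\quad\text{for $s$ close to }s_+ .
\end{equation}

Suppose $s_+<\infty$. Then \eqref{decay} follows from \eqref{ratio}, as $s_1$ is arbitrary. The top slice of the closure of $M$ is compact. Cover it by finitely many balls of radius $r_0/4$ centred at interior points $y$, and combine the fields in \eqref{ball} by a partition of unity on $X$. The result has the required form.

Suppose $s_+=\infty$. Join an interior point to interior points with $s\to\infty$ by shortest curves in $M$. These are stable geodesics, so their projections to $X$ have bounded length by Myers' argument. They converge to a vertical ray. Hence the slices $M_s\subset X$ increase with $s$. Let $d_s$ be the Hausdorff distance from $M_{s/2}$ to the closure of $\bigcup M_s$; then $d_s\to0$.

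Given $(s,p)\in\partial M$ with $s$ large, choose $q\in M_{s/2}$ with $d(p,q)\le d_s$. The segment $pq$ lies in $M_s$. In the flat strip $[s/2,\infty)\times pq$, the set $M$ is closed, connected and locally convex, hence convex. So $M$ contains the geodesic from $(s,p)$ to $(s/2,q)$, which gives $\ip{\hat\nu}{\partial_s}^-\le2d_s/s$. With \eqref{ratio} this proves \eqref{decay}.

Finally, finitely many small balls in a fixed slice have centres that are $r_0/4$-dense in $\bigcup M_s$, and their upward translates lie in $M$. Apply \eqref{ball} with $y$ on the level of $x$ and use a partition of unity on $X$. We get $Y$ with $\ip Y{\hat\nu}\ge c$, and we take $Z=\partial_s+Y$.
\end{proof}

\subsection{Truncations}
A \emph{truncation} $P\subset M\setminus\cS$ is obtained by cutting $M$ at a level $s_*$ close to each open end and removing a small cap at each tip. The cap is defined as follows. In a flow box of $Z$ centred at the tip, $M=\{x_n\le v(x')\}$, where $v(0)=0$ and $v$ has Lipschitz constant $\ell\ge1$ and is smooth for $x'\ne0$. Replace $v$ by
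\[
v-\zeta(x'/\kappa)(v+2\ell\kappa),
\]
where $\kappa$ is small and $\zeta$ is a bump function in the unit ball, equal to $1$ near $0$. The new function is smooth, and its Lipschitz constant is bounded independently of $\kappa$. So $P$ is compact and is again defined by finitely many inequalities $u_i\le0$, with $Zu_i>0$ on the faces. We call $\partial P\setminus\partial M$ the \emph{cut part}.

The domains below form uniformly Lipschitz families to which $Z$ is uniformly transversal. They satisfy uniform extension, Sobolev and trace inequalities. If $r$ is the distance to a compact set contained in finitely many compact submanifolds of codimension at least three, they also satisfy
\begin{equation}\label{hardy}
\int_\Omega\frac{\varphi^2}{r^2}+\int_{\partial\Omega}\frac{\varphi^2}r\le C\|\varphi\|_{H^1(\Omega)}^2 .
\end{equation}
The first term is bounded by extending $\varphi$ and using Hardy's inequality. The second is then bounded by applying the divergence theorem to $\varphi^2Z/r$. We also use a \emph{logarithmic cutoff} $\theta_\eps(r)\in[0,1]$: it equals $1$ near $r=0$, vanishes for $r\ge\eps$, and satisfies $|d\theta_\eps|\le\eps/r$.

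Put $Z_0=Z/|Z|$. Near $\partial P$, let $\mathcal H$ be the bundle of open hemispheres $\{|\xi|=1,\ \ip\xi Z>0\}$. A \emph{contraction} is a locally Lipschitz fibre-preserving map $\Theta:\mathcal H\to\mathcal H$ which is $1$-Lipschitz on each fibre. Let $\Theta_{\rm hor}$ be the norm of its derivative along $\hat\nabla$-horizontal lifts of $g$-unit vectors. Summing over a basis of singular directions of $\hat\nabla\xi$ gives, almost everywhere,
\begin{equation}\label{chain}
\|\hat\nabla(\Theta\xi)\|_1\le\|\hat\nabla\xi\|_1+(n-1)\Theta_{\rm hor}.
\end{equation}
For a function $\theta$ with values in $[0,1]$, let $\mathsf C_\theta$ move $\xi$ along the arc to $Z_0$, multiplying its angle with $Z_0$ by $1-\theta$. In polar coordinates one sees that this is a contraction. On compact sets, $(\mathsf C_\theta)_{\rm hor}\le C(\theta+|d\theta|)$.

\subsection{Rounding the edges}
The next proof adapts Bi's argument for Euclidean polytopes \cite{Bi}.

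\begin{proposition}\label{compact}
Let $P$ be a truncation, let $V$ be smooth on $P$, and let $\tilde g$ be a smooth metric on $P$ conformal to $g$. Let $\Theta$ be a contraction with constant value $Z_0$ near the closure of the cut part. Compute all quantities with $\tilde g$, and suppose $b(\Theta\hat\nu)\ge-\beta$ almost everywhere, with $\beta\ge0$ bounded. Then there is $0\ne\sigma\in H^1(P,E)$ with $c(\nu)\sigma=\hat c(\Theta\hat\nu)\sigma$ on $\partial P$ and
\[
\int_P\big(|\nabla^V\sigma|^2+\ip{Q_V\sigma}\sigma\big)\le\tfrac12\int_{\partial P}\beta|\sigma|^2 .
\]
\end{proposition}

\begin{proof}
Fix a smooth convex function $\eta$ with $\eta=0$ on $(-\infty,-1]$, $\dot\eta>0$ on $(-1,\infty)$ and $\eta(0)=1$. For large $\lambda$, put
\[
U=\sum\eta(\lambda u_i),\qquad \Omega_\lambda=\{U\le1\}\subset P .
\]
On $\{U=1\}$ we have $ZU\ge c\lambda$ and $|dU|\le C\lambda$. So the $\Omega_\lambda$ are smooth and uniformly Lipschitz. The flow of $-Z$ deformation retracts $M$ onto $P$ and $P$ onto $\Omega_\lambda$, so $\chi(\Omega_\lambda)=\chi(M)$. From
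\[
\nabla^2U=\lambda^2\sum\ddot\eta(\lambda u_i)\,du_i^2+\lambda\sum\dot\eta(\lambda u_i)\nabla^2u_i
\]
we see that the second fundamental form $A$ of $\partial\Omega_\lambda$ satisfies $-C\le A\le C\lambda$. In particular $H\ge\|A\|_1-C$. Let $\Gamma_\lambda\subset\partial\Omega_\lambda$ be the set where at least two $u_i$ exceed $-1/\lambda$. Its area tends to zero, and $\partial\Omega_\lambda\setminus\Gamma_\lambda\subset\partial P$.

Let $r$ be the distance to the set of points of $P$ where at least three faces of $M$ meet, and fix $\eps>0$. Work near the closure of the set where $\theta_\eps(r)<1$ and $\Theta\not\equiv Z_0$. For large $\lambda$, at most two $u_i$ exceed $-1/\lambda$ there. If $u_1$ and $u_2$ do, the point is within $C_\eps/\lambda$ of an edge point. Let $\nu_i$, $\hat\nu_i$ be the unit gradients of $u_i$ for $\tilde g$, $\hat g$, and let $\alpha$, $\hat\alpha$ be the angles between them. The dihedral comparison gives $\hat\alpha\le\alpha+C_\eps/\lambda$.

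The normal $\nu$ lies at some fraction $f\in[0,1]$ of the arc from $\nu_1$ to $\nu_2$. Let $\xi^0$ lie at the same fraction of the arc from $\hat\nu_1$ to $\hat\nu_2$. This field is smooth, lies in $\mathcal H$, and equals $\hat\nu$ outside $\Gamma_\lambda$. The endpoints of both arcs have bounded derivatives, so
\[
\|A\|_1\ge\alpha|df|_{\tilde g}-C_\eps,\qquad \|\hat\nabla\xi^0\|_1\le\hat\alpha|df|_{\tilde g}+C_\eps .
\]
The first inequality gives $|df|_{\tilde g}\le C_\eps\lambda$. Hence $H-\|\hat\nabla\xi^0\|_1\ge-C_\eps$ on $\Gamma_\lambda$.

Put $\xi=\mathsf C_{\theta_\eps}\Theta\xi^0$, extended by $Z_0$ to the rest of $\partial\Omega_\lambda$. By \eqref{chain} and $H\ge-C$,
\[
b(\xi)\ge-\beta-C\eps/r\ \text{ off }\Gamma_\lambda,\qquad b(\xi)\ge-C_\eps\ \text{ on }\Gamma_\lambda .
\]
Approximate the Lipschitz field $\xi$ by smooth unit fields, uniformly and in $W^{1,n-1}$. This adds an error to $b$ which is as small as we like in $L^{n-1}(\partial\Omega_\lambda)$. Since $\xi\in\mathcal H$, Lemma \ref{smooth} applies.

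Now take $\eps\to0$, with $\lambda$ so large that $C_\eps|\Gamma_\lambda|^{1/(n-1)}\le\eps$. By \eqref{hardy} and the trace inequality into $L^{2(n-1)/(n-2)}$, the solutions $\sigma_\eps$ satisfy
\[
\int_{\Omega_\lambda}\big(|\nabla^V\sigma_\eps|^2+\ip{Q_V\sigma_\eps}{\sigma_\eps}\big)\le\tfrac12\int_{\partial\Omega_\lambda\setminus\Gamma_\lambda}\beta|\sigma_\eps|^2+C\eps\|\sigma_\eps\|^2_{H^1}.
\]
Normalised in $L^2(\Omega_\lambda)$, they are bounded in $H^1$. Extend them to $P$. A subsequence converges weakly in $H^1(P)$, and strongly in $L^2(P)$ and $L^2(\partial P)$. The limit is the required section.
\end{proof}

\section{Construction of potentials (I): open ends}\label{sec:end}

We have no control of $g$ on the cut part, so the potential must be very large there. For small $\delta>0$ and large $\Lambda$, fix a smooth nondecreasing function $m(\varrho)$ with
\begin{equation}\label{profile}
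m=0\text{ on }(-\infty,0],\qquad m\ge\Lambda\text{ on }[1/\delta,\infty),\qquad \dot m\le m^2+C\delta\mathbf 1_{[0,1]} .
\end{equation}
To obtain it, cut off $(1/\delta-\varrho)^{-1}$ on $[0,1]$ and let its derivative drop to zero after it exceeds $\Lambda$.

Let $t_+$ be an open end. Adding $k\partial_s$ to $V_0$ changes $b(\hat\nu)$ by $(n-1)k\ip{\partial_s}{\hat\nu}$, which is negative where $M$ widens. So we first tilt the boundary condition.

\subsection{Tilting the normal field}
Work on $\{s\ge s_1\}$, where Lemma \ref{field} applies and there are no tips. For $\xi\in\mathcal H$, put $z=\ip\xi{\partial_s}$. If $z\le0$, then $\ip\xi Y\ge\ip\xi Z>0$, and we put $e=Y/|Y|$ and $y=\ip\xi e$. For $\tau\in[0,1]$, define $\mathsf T_\tau\xi=\xi$ if $z\ge0$, and
\[
\mathsf T_\tau\xi=\xi-\tau z\,\partial_s+\Big(\sqrt{y^2+(2\tau-\tau^2)z^2}-y\Big)e\quad\text{if }z\le0 .
\]
This map does not decrease $\ip\xi Z$. It only changes the polar angle $\vartheta\in(-\pi/2,0]$ of $\xi$ in the plane of $e$ and $\partial_s$, replacing it by $\arcsin((1-\tau)\sin\vartheta)$. That function is $1$-Lipschitz, so $\mathsf T_\tau$ is a contraction.

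Let $\tau=\tau(s)$ be nondecreasing and take $\xi=\hat\nu$. Where $z\le0$, both $y$ and $|Y|$ are bounded below, and $\hat\nabla e$ is bounded. The coefficient of $e$ and its $y$-derivative are $O(\tau z^2)$, and $\partial_s$ is parallel. Hence
\[
(n-1)(\mathsf T_\tau)_{\rm hor}\le C_0\phi\,z^-(\tau'+\tau z^-)
\]
with a constant $C_0$ that is uniform on $\{s\ge s_1\}$. Also $\ip{\mathsf T_\tau\hat\nu}{\partial_s}=z+\tau z^-$. By \eqref{decay} we may increase $s_1$ so that $C_0\phi z^-\le\phi'$. Then \eqref{b0} and \eqref{chain} give, for $V=V_0$,
\[
b(\mathsf T_\tau\hat\nu)\ge z^-\big((n-2)\phi'\tau-C_0\phi\tau'\big).
\]
Let $\zeta(s)$ increase from $0$ to $1$ on a fixed interval $[s_1,\bar s_1]$, and choose
\[
\tau=\min\{1,\ \eps\,\zeta\,\phi^{1/C_0}\}.
\]
For $s\ge\bar s_1$ we have $C_0\phi\tau'\le\phi'\tau$. Since $n\ge3$,
\begin{equation}\label{tilt}
b(\mathsf T_\tau\hat\nu)\ge-C\eps\mathbf 1_{\{s_1\le s\le\bar s_1\}} .
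\end{equation}
As $\phi\to\infty$, the function $\tau$ reaches $1$ at a level $s_2$, and $s_2\to s_+$ as $\eps\to0$. For $s\ge s_2$ we have $\ip{\mathsf T_\tau\hat\nu}{\partial_s}\ge0$.

\subsection{Blowing up the potential}
Put
\[
\varrho=\int_{s_2}^s\phi^{n-1}ds,\qquad k=\phi^nm(\varrho),\qquad V=V_0+k\partial_s .
\]
Then $|dk|_g\le\phi k'=n\phi'k+\phi^{2n}\dot m$. By \eqref{change}, \eqref{profile} and $Q_{V_0}\ge0$,
\begin{equation}\label{Qend}
Q_V\ge\tfrac{n-1}2\big(\tfrac n2k^2-\phi^{2n}\dot m\big)\ge\tfrac14k^2-C_\eps\delta\mathbf 1_{\{0\le\varrho\le1\}} .
\end{equation}
The inequality \eqref{tilt} remains true for $V$, because $k=0$ for $s\le s_2$.

By \eqref{end}, $\varrho$ reaches $1/\delta$ at some level $s_3<s_+$. Choose the cut level $s_*\in(s_3,s_+)$. Let $\theta(s)$ be smooth, with $\theta=0$ for $s\le s_3$ and $\theta=1$ near $s_*$. Set $\Theta=\mathsf C_\theta\mathsf T_\tau$.

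On $[s_3,s_*]$, the constants below depend on $\eps$ and $\delta$ but not on $\Lambda$. There $k\ge c\Lambda$ and $|d\theta|\le C\sqrt\theta$. The vector $\Theta\hat\nu$ is a nonnegative combination of $\mathsf T_1\hat\nu$ and $Z_0$, in which $Z_0$ has coefficient at least $\theta$. So $\ip{\Theta\hat\nu}{\partial_s}\ge c\theta$, and on the side boundary
\[
b(\Theta\hat\nu)\ge c\Lambda\theta-C\sqrt\theta\ge-C/\Lambda .
\]
On the cut face, $b(Z_0)\ge c\Lambda-C\ge0$ for large $\Lambda$. Altogether, on $\partial P\cap\{s\ge s_1\}$,
\begin{equation}\label{bend}
b(\Theta\hat\nu)\ge-C\eps\mathbf 1_{\{s\le\bar s_1\}}-C_{\eps,\delta}/\Lambda .
\end{equation}

\section{Construction of potentials (II): tips}\label{sec:tip}

\subsection{Opening a tip}
Let $p\in\cS$ and $r=d(p,\cdot)$. Near $p$, the metrics $g$ and $\hat g$ are uniformly equivalent, and $R_g,H_g\ge-C$ by \eqref{comp} and convexity.

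\begin{lemma}\label{green}
For any $C_1>0$ there is a smooth function $G\ge c\,r^{(2-n)/2}$ on a punctured neighbourhood of $p$ in $M$ with $-\Delta_gG\ge2C_1G$, and $\partial_\nu G\ge2C_1G$ on $\partial M$.
\end{lemma}

\begin{proof}
Flatten $\partial M$ by the bi-Lipschitz map $(x',x_n-v(x'))$ and reflect evenly. Then $\Delta_g$ becomes a uniformly elliptic divergence form operator with bounded measurable coefficients. By \cite{LSW}, its Green's function $G_0$ on a ball is comparable to $r^{2-n}$ near the pole $p$. It is even, so $\partial_\nu G_0=0$.

On a small half ball, solve $-\Delta_gG_1=4C_1G_1$, with $\partial_\nu G_1=4C_1G_1$ on $\partial M$ and $G_1=1$ on the rest of the boundary. The associated form is coercive when the ball is small. So $G_1$ exists, and $G_1\ge1$ by the weak maximum principle. Near $p$, both functions are smooth up to $\partial M$ except at $p$. The function $G=\sqrt{G_0G_1}$ satisfies $\partial_\nu G=2C_1G$ and
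\[
-\Delta_gG/G=2C_1+\tfrac14|d\log(G_0/G_1)|_g^2 .\qedhere
\]
\end{proof}

Near $p$, put $\theta=\theta_\eps(r)$, $V_1=(1-\theta)V_0$ and $\Theta=\mathsf C_\theta$. By \eqref{change}, \eqref{b0} and \eqref{chain}, both $Q_{V_1}$ and $b(\Theta\hat\nu)$ are at least $-C\eps/r$ on $\{r\le\eps\}$.

Next we change the data inside $\{\theta=1\}$, where $V_1=0$ and $\Theta\equiv Z_0$. Let $\zeta$ be a cutoff supported there and equal to $1$ near $p$. Put
\[
w=1+\eps_1\zeta G,\qquad \tilde g=w^{4/(n-2)}g ,
\]
with $G$ and $\eps_1>0$ chosen below. By Lemma \ref{green}, $\tilde g\ge c\,r^{-2}\hat g$ near $p$. So for small $r_1$ and $c_1$, the function $\varrho=c_1\log(r_1/r)$ satisfies $|d\varrho|_{\tilde g}\le1$ where $\varrho\ge0$, and $\zeta=1$ there. Put $k=m(\varrho)$ and $V=V_1+kZ_0$. On $\{\theta=1\}$, computing with $\tilde g$,
\[
\|\hat\nabla V\|_1\le\dot m+Ckw^{-2/(n-2)},\qquad |\mathcal K|\le Cw^{-4/(n-2)} .
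\]
Use \eqref{profile}, the inequality $\frac{(n-1)(n-2)}4\ge\frac12$, and the conformal laws for $R$ and $H$. We get
\begin{align*}
Q_V&\ge\tfrac14k^2+w^{-4/(n-2)}\Big(-\tfrac{n-1}{n-2}\tfrac{\Delta_gw}w-C_1\Big)-C\delta\mathbf 1_{\{0\le\varrho\le1\}},\\
b(Z_0)&\ge w^{-2/(n-2)}\Big(\tfrac{2(n-1)}{n-2}\tfrac{\partial_\nu w}w-C_1\Big)\quad\text{on }\partial M ,
\end{align*}
where $C_1$ is independent of $w$ and of all parameters. We take $G$ from Lemma \ref{green} for this $C_1$.

Passing from the measures of $\tilde g$ to those of $g$ turns both prefactors into $w^2$. Where $\zeta=1$, each bracket multiplied by $w^2$ is at least $C_1w(w-2)\ge-C_1$. Where $\zeta<1$, it is at least $-2C_1$ if $\eps_1$ is small. Therefore, on $\{r\le\eps\}$,
\begin{equation}\label{tip}
\begin{aligned}
(Q_V-\tfrac14k^2)\,dv_{\tilde g}&\ge-\big(C\eps/r+C_\eps\delta\mathbf 1_{\{0\le\varrho\le1\}}\big)dv_g,\\
b(\Theta\hat\nu)\,da_{\tilde g}&\ge-(C\eps/r)\,da_g\quad\text{on }\partial M .
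\end{aligned}
\end{equation}
Finally, remove a cap contained in $\{\varrho>1/\delta\}$. On the new boundary, $b(Z_0)\ge(n-1)\Lambda-C\ge0$ once $\Lambda$ is large.

\subsection{Proof of Theorem \ref{main}}
Carry out the constructions at all open ends and all tips. Away from the tips put $V_1=V_0$ and $\tilde g=g$. Where nothing has been changed, put $k=0$ and $\Theta=\mathrm{id}$; there $Q_V\ge0$ and $b\ge0$. The parameters are chosen in the following order: $\eps$, then $\delta$, then the cut levels and the caps, then $\Lambda$.

Let $\sigma$ be given by Proposition \ref{compact}. Fix a closed ball $B$ in the interior of $M$, and put
\[
\varphi=|\sigma|,\qquad \mathcal E=\int_P|\nabla^{V_1}\sigma|^2_{\tilde g}\,dv_{\tilde g},\qquad \mathcal N=\mathcal E+\int_B\varphi^2dv_g .
\]
Let $K$ be $M$ cut at fixed levels near its open ends, with the tips retained. We claim that if $P$ reaches these levels and the caps are small enough, then
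\begin{equation}\label{poincare}
\|\varphi\|^2_{H^1(K\cap P)}\le C_K\,\mathcal N ,
\end{equation}
with $C_K$ independent of all parameters.

Indeed, $w\ge1$, and $V_1=0$ where $w\ne1$. So Kato's inequality gives $|d\varphi|_g\le F+\frac12|V_0|\varphi$ with $\int F^2dv_g\le\mathcal E$. On $K$, the metric $g$ is equivalent to $\hat g$ and $V_0$ is bounded. If \eqref{poincare} failed, uniform extension and Rellich's theorem would give a limit $\varphi_\infty\in H^1(K)$, nonnegative and nonzero, with $\varphi_\infty=0$ on $B$ and $|d\varphi_\infty|\le C\varphi_\infty$. Then $\log(\varphi_\infty+a)$ would be Lipschitz uniformly as $a\downarrow0$. This is impossible because the interior of $K$ is connected.

Since $|V-V_1|=k$, we have
\[
|\nabla^{V_1}\sigma|^2\le2n\big(|\nabla^V\sigma|^2+\tfrac14k^2|\sigma|^2\big).
\]
Let $r$ be the distance to $\cS$, or $r=1$ if $\cS$ is empty. Proposition \ref{compact}, \eqref{Qend}, \eqref{bend} and \eqref{tip} give
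\[
\mathcal E\le C\eps\Big(\int_{P\cap K_0}\frac{\varphi^2}r+\int_{\partial P\cap K_0}\frac{\varphi^2}r\Big)+C_\eps\delta\int_{P\cap K_\eps}\varphi^2+\frac{C_{\eps,\delta}}\Lambda\int_{\partial P}\varphi^2 ,
\]
with the measures of $g$. Here $K_0$ is fixed and $K_\eps$ depends only on $\eps$. By \eqref{hardy} and \eqref{poincare}, the first term is at most $C\eps\mathcal N$. The second is at most $\eps\mathcal N$ for small $\delta$. Once $P$ is fixed, the third is at most $\eps\mathcal N$ for large $\Lambda$. Hence, for small $\eps$,
\[
\mathcal E\le C\eps\int_B|\sigma|^2dv_g .
\]
By \eqref{poincare} the right side is nonzero, and we normalise $\int_B|\sigma|^2dv_g=1$.

Let $\eps\to0$. Each compact subset of $M\setminus\cS$ is eventually contained in $P$, with $\tilde g=g$ and $V_1=V_0$ on it, and $\Theta\hat\nu\to\hat\nu$ there. By \eqref{poincare}, the sections $\sigma$ are locally bounded in $H^1$ up to the boundary, and $\nabla^{V_0}\sigma\to0$ locally in $L^2$. A subsequence converges to a nonzero $\nabla^{V_0}$-parallel section which satisfies $c(\nu)\sigma=\hat c(\hat\nu)\sigma$ at regular points. Proposition \ref{rigid} completes the proof. \qed

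\section{Counterexamples}\label{sec:ex}

\subsection{Proof of Theorem \ref{sharp}(a)}
A dot now denotes $d/dt$. Define $v$ by
\[
\tfrac d{dt}(\psi^n\dot v)=-n^2\psi^{n-2},\qquad v(t_1)=2,\qquad \dot v(t_1)=0 .
\]
A log-concave function is bounded above near a finite endpoint, and $\psi^{-n}$ is integrable. So $1\le v\le2$ on $[t_1,t_+)$ if $t_1$ is close to $t_+$. Put $g=dt^2+v^{4/n}\psi^2h\ge\bar g$.

The metric $dt^2+F^{4/n}h$ has scalar curvature $F^{-4/n}R_h-\frac{4(n-1)}n\ddot F/F$. Comparing $F=\psi^{n/2}v$ with $F=\psi^{n/2}$ gives
\[
\psi^2(R_g-R_{\bar g})=(n-1)(n-2)(v^{-4/n}-1)+\frac{4n(n-1)}v>0 .
\]
For both metrics, the side face is totally geodesic and meets the bottom face orthogonally. The bottom face has the same mean curvature for both because $\dot v(t_1)=0$. \qed

\subsection{Proof of Theorem \ref{sharp}(b)}
Let $\mathcal C=[-1,1]^n$ with the Euclidean metric $g_E$. Let $p=(0,\dots,0,1)$ and $q=\frac78p$. On $\mathcal C\setminus B_{1/4}(p)$, the function
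\[
u=2\cdot8^{n-1}-|x-q|^{1-n}
\]
is positive, with $\Delta u<0$, and $\partial_\nu u>0$ on the faces of the cube. So $u^{4/(n-2)}g_E$ has positive scalar curvature, strictly mean convex faces and right dihedral angles.

Pull this metric back by a radial diffeomorphism $\mathcal C\setminus\{p\}\to\mathcal C\setminus\overline B_{1/4}(p)$ which is the identity outside $B_{1/2}(p)$ and has Lipschitz inverse. After multiplying by a large constant, we obtain a metric $g_0\ge2g_E$ on $\mathcal C\setminus\{p\}$ with $R_{g_0},H_{g_0}\ge c>0$ and right dihedral angles.

Fix a level $s_0$, let $y$ be gnomonic coordinates on $\mathbb S^{n-1}$, and put
\[
M_\ell=\{|y_a|\le\ell\ \text{for all }a,\quad -\ell\le s-s_0\le\ell-|y|^2\}.
\]
For small $\ell$, this is a convex domain with a unique highest point. The outer normals of any two adjacent faces have nonnegative inner product, so its dihedral angles are at least $\pi/2$.

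Identify $M_\ell$ with $\mathcal C$ by $x_a=y_a/\ell$ and an affine rescaling of each vertical segment. The highest point becomes $p$. As $\ell\to0$, the metrics $\ell^{-2}\phi(s_0)^2\bar g$ converge smoothly to $g_E$. For small $\ell$ they are therefore at most $2g_E$, and their scalar and mean curvatures are less than $c$. Thus $g=\ell^2\phi(s_0)^{-2}g_0$ satisfies \eqref{comp} with $R_g>R_{\bar g}$. \qed

\end{document}
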